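\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\bs}{\backslash}
\newcommand{\HH}{\mathbb H}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Principal eigenvalues in infinite volume]{On principal eigenvalues of rank one locally symmetric spaces of infinite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By theorems of Patterson and Lax--Phillips, a geometrically finite hyperbolic manifold of infinite volume has no $L^2$-eigenvalue in $[\rho^2,\infty)$, the spectrum of its universal cover. Weich and Wolf asked whether infinite volume alone has this effect, and noted that this was unknown even for surfaces.

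We show that the answer is negative on every rank one symmetric space of noncompact type. The critical exponents of our groups are arbitrarily close to $\rho$, and a Rellich-type estimate shows that no smaller value is possible. In $\HH^3$ we construct finitely generated counterexamples. In $\HH^2$ we obtain eigenvalues at arbitrarily high energies.
\end{abstract}

\maketitle

\section{Introduction and main results}

A recurring principle in spectral theory is that a wave with enough room to escape cannot be square integrable. Its classical form is the theorem of Rellich \cite{Rel}: a nonzero solution of the Helmholtz equation outside a ball in $\mathbb R^n$ has $L^2$-mass at least $cR$ in the annulus $R<|x|<2R$. Ganguly \cite{Gan} recently proved this estimate, together with $L^p$ versions, on every rank one symmetric space $X=G/K$ of noncompact type. His method is to project the solution onto a spherical harmonic and to read off the annular mass from the resulting radial equation.

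The present work concerns quotients $\Gamma\bs X$, where $\Gamma$ is a torsion-free discrete subgroup of $G=\operatorname{Isom}_0(X)$. The spectrum of $-\Delta$ on $L^2(X)$ is $[\rho^2,\infty)$, where $\rho$ is the half-sum of the positive roots. An eigenvalue of $-\Delta$ on $L^2(\Gamma\bs X)$ is called \emph{principal} if it lies in this half-line. Compact quotients have infinitely many principal eigenvalues. In contrast, Patterson \cite{Pat} and Lax--Phillips \cite{LP} proved that geometrically finite real hyperbolic manifolds of infinite volume have none. A more general result is the following.

\begin{thm}[Weich--Wolf \cite{WW}, rank one case]\label{thm:WW}
If the limit set of $\Gamma$ is not the whole boundary of $X$, then $\Gamma\bs X$ has no principal eigenvalue.
\end{thm}

In the introduction of \cite{WW}, the authors ask whether the dynamical hypothesis of their theorem can be replaced by infinite volume. They point out that, without geometric finiteness, this is unknown even for $SL(2,\mathbb R)$. Our first result settles the question on all real, complex and quaternionic hyperbolic spaces and on the octonionic plane. We write $\delta(\Gamma)$ for the abscissa of convergence of $\sum_{\gamma\in\Gamma}e^{-s\,d(x,\gamma x)}$.

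\begin{thm}\label{thm:main}
Let $X$ be a rank one symmetric space of noncompact type, and let $\epsilon>0$. There exists $c>0$ with the following property. For every nonempty open interval $I\subset(\rho^2,\rho^2+c)$ and every $m\in\mathbb N$, there is a free discrete subgroup $\Gamma\subset G$ such that
\begin{enumerate}[(1)]
\item $\Gamma\bs X$ has infinite volume and injectivity radius at least $1/\epsilon$;
\item $\delta(\Gamma)\le\rho+\epsilon$;
\item $-\Delta$ has at least $m$ distinct $L^2(\Gamma\bs X)$-eigenvalues in $I$.
\end{enumerate}
\end{thm}

Lattices have critical exponent $2\rho$, so these groups are far from being lattices. The next estimate shows that (2) is optimal. Its last assertion is presumably known to experts.

\begin{thm}\label{thm:threshold}
Suppose that $u\in L^2(\Gamma\bs X)$ is an eigenfunction with a principal eigenvalue, and that $u(x)\ne0$. Then there is $c>0$ such that, for all large $R$,
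\[
\sum_{\gamma\in\Gamma,\ d(x,\gamma x)\le R}\bigl(1+d(x,\gamma x)\bigr)^2e^{-\rho\, d(x,\gamma x)}\ge cR .
\]
In particular, $\delta(\Gamma)\ge\rho$.
\end{thm}

The groups in Theorem \ref{thm:main} are infinitely generated. In $\HH^2$ this is unavoidable, because finitely generated Fuchsian groups are geometrically finite. In $\HH^3$, where $\rho=1$, even finite generation does not rescue the Lax--Phillips theorem.

\begin{thm}\label{thm:fg}
There exists $c>0$ such that, for every nonempty open interval $I\subset(1,1+c)$ and every $m\in\mathbb N$, there is a complete hyperbolic $3$-manifold of infinite volume, with finitely generated fundamental group, which has at least $m$ distinct $L^2$-eigenvalues in $I$.
\end{thm}

For surfaces we can reach all energies.

\begin{thm}\label{thm:surface}
For every $\epsilon>0$ there is a complete hyperbolic surface of infinite area such that every $E\ge1/4$ lies within $\epsilon\sqrt E$ of a principal eigenvalue.
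\end{thm}

\begin{rem}
We comment on the method and on related work.
\begin{enumerate}[(1)]
\item \textbf{The radial equation.} We use the mechanism of \cite{Gan} for Theorem \ref{thm:threshold}: the linear growth of the annular mass obstructs square integrability. The same growth makes a truncated radial solution an approximate eigenfunction in any large embedded ball. We obtain true eigenfunctions by placing this ball in a quotient where the essential spectrum of one symmetry class has a gap.
\item \textbf{The gap.} Producing the gap is the main difficulty. For Theorem \ref{thm:main} we use functions which are odd about every point of a net, so that their zeroth spherical harmonic about these points vanishes. Outside real hyperbolic geometry there are no reflections in hypersurfaces, and hence no Dirichlet conditions to exploit. Proposition \ref{prop:wall} is the substitute. For Theorem \ref{thm:fg} the gap comes from the symmetries of the regular ideal tetrahedron.
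\item \textbf{Earlier ideas.} Trapping an eigenfunction in a symmetry class is a classical device, familiar from odd Maass forms and from waveguides \cite{ELV}. Boundary value problems on fundamental polyhedra of Kleinian groups were studied by Phillips and Sarnak \cite{PS}. Enlarging a convex set inside a right-angled tessellation is a method of Scott and of Agol--Long--Reid \cite{ALR}.
\item \textbf{Variable curvature.} Donnelly \cite{Don} and Jitomirskaya--Liu \cite{JL} constructed embedded eigenvalues on asymptotically hyperbolic manifolds. They let the curvature oscillate, which is not possible here.
\end{enumerate}
\end{rem}

Section 2 contains the preliminaries, and Section 3 the proofs. Section 4 lists some questions which remain open.

\subsection*{Notations} We write $f\lesssim g$ if $f\le Cg$ for a constant $C>0$, and $f\asymp g$ if also $g\lesssim f$. The open ball of radius $r$ about $x$ is $B(x,r)$. In quadratic form estimates all functions are real valued.

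\section{Rank one symmetric spaces of noncompact type}

Our references for this section are \cite{H1,H2}. We normalize the metric so that the maximal sectional curvature is $-1$. If $m_1,m_2$ are the root multiplicities, then $\rho=\frac12(m_1+2m_2)$. The base point is $o$, and $\sigma_x$ denotes the geodesic symmetry about $x$. A product of two geodesic symmetries belongs to $G$.

\subsection{Polar co-ordinates and the radial equation}
Let $r=d(o,\cdot)$. The volume density is a multiple of $J(r)=(\sinh r)^{m_1+m_2}(\cosh r)^{m_2}$, and $\Delta r=J'/J>2\rho$. On radial functions,
\begin{equation}\label{radial}
J^{1/2}(\Delta+\rho^2)J^{-1/2}=\partial_r^2-U(r),\qquad U(r)=O(e^{-2r})\quad(r\ge\tfrac12).
\end{equation}
Let $\varphi_\lambda$ be the spherical function with eigenvalue $\lambda^2+\rho^2$. If $u$ is any eigenfunction on $X$ with this eigenvalue, its mean over the sphere of radius $r$ about $x$ is $u(x)\varphi_\lambda(r)$. For real $\lambda\ne0$,
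\begin{equation}\label{HC}
e^{\rho r}\varphi_\lambda(r)=2\Re\bigl(\mathbf c(\lambda)e^{i\lambda r}\bigr)+o(1),\qquad \mathbf c(\lambda)\ne0,
\end{equation}
whereas $\varphi_0(r)\asymp(1+r)e^{-\rho r}$. Expanding $\int|\nabla u+\rho u\nabla r|^2\ge0$ gives
\begin{equation}\label{mckean}
\int_X\bigl(|\nabla u|^2-\rho^2u^2\bigr)dx\ge\rho\int_X(\Delta r-2\rho)u^2\,dx
\end{equation}
for compactly supported $u\in W^{1,2}(X)$.

\subsection{Horospherical co-ordinates and half-spaces}
The Iwasawa group $NA$ acts simply transitively on $X$ and fixes a boundary point $\xi$. We parametrize $A=\{a_t\}$ so that $a_to$ is a unit speed geodesic tending to $\xi$ as $t\to-\infty$, and write $(n,t)$ for $na_to$. Then $b(n,t)=t$ is a Busemann function, with $|\nabla b|=1$ and $\Delta b=2\rho$. We put
\[
d\mu=e^{-2\rho b}dx=dn\,dt .
\]
An element of $NA$ changes $b$ by an additive constant and $\mu$ by a multiplicative one. For $u=e^{-\rho b}v$ we have
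\begin{equation}\label{ground}
|\nabla u|^2-\rho^2u^2=e^{-2\rho b}|\nabla v|^2-\rho\operatorname{div}\bigl(v^2e^{-2\rho b}\nabla b\bigr).
\end{equation}

The ray from a point towards $\xi$ is called its \emph{vertical ray}, and the value of $b$ is called the \emph{level}. If $d(x,x')\le M$, the two vertical rays stay within $M$ of each other at equal times. Moreover there is $h(M)\ge M$ such that their points at any common level $\le b(x)-h(M)$ are within distance $1$.

Let $\sigma=\sigma_o$, $b'=b\circ\sigma$ and $s=b'-b$. The function $s$ is harmonic and odd under $\sigma$. In suitably scaled exponential co-ordinates $n=(\zeta,z)$, the formula for the Poisson kernel (see \cite[Ch.~IX, \S3]{H1}) reads
\begin{equation}\label{s}
e^{2s}=(e^{-2t}+|\zeta|^2)^2+|z|^2 .
\end{equation}
The variable $z$ is absent for real hyperbolic spaces. Put $\|n\|=(|\zeta|^4+|z|^2)^{1/4}$. Since $|\nabla b|=|\nabla b'|=1$, we obtain
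\begin{equation}\label{sbounds}
0<|\nabla s|^2=-2\partial_ts\le4e^{-2t-s},\qquad t\ge-s/2,\qquad\|n\|\le e^{s/2}.
\end{equation}
Also $s\circ a_{-j}=s+2j$, and $a_{-j}$ multiplies $\mu$-volumes by $e^{2\rho j}$. We set
\[
\Omega=\{s>0\},\qquad\Sigma=\{s=0\},\qquad Q=\{s\le0\},
\]
and $\Omega_L=\{x\in\Omega:d(x,Q)<L\}$. The symmetry $\sigma$ exchanges $\Omega$ with the interior of $Q$. It preserves the smooth hypersurface $\Sigma$ and the restriction of $b$ to $\Sigma$. The vertical ray from a point of $\Omega$ stays in $\Omega$.

\begin{lem}\label{lem:geom}
There is $C_0>0$ such that the following hold.
\begin{enumerate}[(i)]
\item The vertical ray from a point of $Q$ meets level $0$ within $C_0$ of $o$. Each point $x$ on it satisfies $d(x,Q)\le C_0+\max(0,-b(x))$.
\item For every $M$ there is $M'$ such that each $x\in\Omega$ lies within $M'$ of the centre of a closed ball of radius $M$ contained in $\Omega$.
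\end{enumerate}
\end{lem}

\begin{proof}
(i) On $Q$ we have $t\ge0$ and $\|n\|\le1$, which gives the first claim. For $q\in Q$, the ray from $q$ to $\sigma\xi$ lies in $Q$. The triangle with vertices $q,\xi,\sigma\xi$ is $1$-thin. Hence $x$ is within $1$ of $Q$, or of a point $a_\tau o$ with $\tau\ge b(x)-1$. As $a_\tau o\in Q$ for $\tau\ge0$, the second claim follows.

(ii) In the co-ordinates $(\zeta,z,y)$, with $y=e^{-t}$, the group $NA$ acts by affine maps, and $Q$ is convex by \eqref{s}. Move $x$ to $o$ by an element of $NA$. The image of $Q$ then lies in $\{\ell\le0\}$, for some affine function $\ell$ with unit Euclidean gradient and $\ell(o)=0$. The set $\{\ell>0\}$ is either one side of a horosphere, or contains a neighbourhood of a boundary point with $y=0$. In both cases it contains a closed ball of radius $M$. The same ball works for all nearby $\ell$, and the set of admissible $\ell$ is compact.
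\end{proof}

\subsection{Symmetry classes}
Let $\Lambda$ be a discrete group of isometries and $\chi:\Lambda\to\{\pm1\}$ a character. Let $\Gamma\subset G\cap\ker\chi$ be a torsion-free normal subgroup of finite index. The functions with $u(\gamma x)=\chi(\gamma)u(x)$ for all $\gamma\in\Lambda$ form a subspace of $L^2(\Gamma\bs X)$ which reduces $-\Delta$. We denote the restriction of $-\Delta$ to it by $H_\chi$. Eigenvalues of $H_\chi$ are thus $L^2$-eigenvalues of $\Gamma\bs X$.

Smooth equivariant functions with compact support in $\Gamma\bs X$ form a core for $H_\chi$. Recall the decomposition principle: if $\|\nabla u\|^2\ge E\|u\|^2$ for all such functions supported outside some compact set, then the essential spectrum of $H_\chi$ lies in $[E,\infty)$. We also need the formula of Elstrodt, Patterson, Sullivan and Corlette \cite{Sul,Cor}:
\begin{equation}\label{bottom}
\inf\operatorname{spec}\bigl(-\Delta,L^2(\Gamma\bs X)\bigr)=\rho^2-\max(\delta(\Gamma)-\rho,0)^2 .
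\end{equation}

\section{Proofs of main results}

All three constructions rest on the following consequence of the radial equation.

\begin{prop}\label{prop:cavity}
Suppose that a ball of radius $R\ge1$ is disjoint from its translates under $\Lambda\setminus\{e\}$. Then
\[
\operatorname{dist}\bigl(\lambda^2+\rho^2,\operatorname{spec}H_\chi\bigr)\le C(1+\lambda)/R\qquad(\lambda\ge0),
\]
where $C$ depends only on $X$.
\end{prop}

\begin{proof}
Take polar co-ordinates about the centre of the ball. Fix a nonzero $\eta\in C_c^\infty(\frac12,1)$ and put $f=\eta(r/R)J^{-1/2}e^{i\lambda r}$. The mass of $f$ in the annulus is $\|f\|^2\asymp R$. By \eqref{radial},
\[
\|(\Delta+\lambda^2+\rho^2)f\|^2\lesssim(1+\lambda)^2/R .
\]
Extend $f$ equivariantly and apply the spectral theorem.
\end{proof}

We next study a single geodesic symmetry. Let $\mathcal V$ be the space of functions on $\Omega$ which are of class $W^{1,2}$ on every bounded open subset of $\Omega$. We call $v\in\mathcal V$ \emph{odd} or \emph{even} if its trace on $\Sigma$ is odd or even under $\sigma$. Put
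\[
\mathcal E_Y(v)=\int_Y|\nabla v|^2d\mu,\qquad\beta(v)=\frac\rho2\int_\Sigma v^2|\nabla s|e^{-2\rho b}\,dS .
\]
The outer normal of $\Omega$ is $\nu=-\nabla s/|\nabla s|$, and $\partial_\nu b=|\nabla s|/2$. Hence \eqref{ground} gives, for $u=e^{-\rho b}v$ of bounded support,
\begin{equation}\label{wallid}
\int_\Omega\bigl(|\nabla u|^2-\rho^2u^2\bigr)dx=\mathcal E_\Omega(v)-\beta(v).
\end{equation}
The point of the next proposition is that $\beta$ is controlled by the energy near $\Sigma$, with no condition on the outer boundary of $\Omega_L$.

\begin{prop}\label{prop:wall}
Let $\epsilon>0$. There is $\kappa\in(0,1)$ such that, for all sufficiently large $L$ and all $v\in\mathcal V$,
\begin{enumerate}[(i)]
\item $\beta(v)\le(1-\kappa)\,\mathcal E_{\Omega_L}(v)$ if $v$ is odd;
\item $\beta(v)\le\mathcal E_{\Omega_L}(v)+\epsilon^2\int_{\Omega_L}v^2d\mu$ if $v$ is even.
\end{enumerate}
\end{prop}

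\begin{proof}
\textbf{Step 1: the tail of $\beta$.} Let $T=\{\|n\|<e,\ -3<t<-2\}$, a relatively compact subset of $\Omega$. For an open set $Y\subset\{0<s<2\}$, let $Y^\uparrow\subset\Omega$ be the union of the vertical segments from $Y$ to level $-3$. By \eqref{sbounds}, $t>-1$ on $Y$, and all these segments cross $T$. For almost every $(n,t)\in Y$,
\[
v(n,t)^2\le2\int_{-3}^{-2}v(n,\tau)^2d\tau+2(t+3)\int_{-3}^t|\partial_\tau v(n,\tau)|^2d\tau .
\]
Therefore, for $M\ge-1$,
\begin{equation}\label{hardy}
\int_{Y\cap\{t>M\}}e^{-t}v^2d\mu\lesssim e^{-M/2}\Bigl(\int_Tv^2d\mu+\mathcal E_{Y^\uparrow}(v)\Bigr).
\end{equation}

Choose a bounded Lipschitz domain $O\subset\Omega$ containing $T$ and the intersection of $\Omega$ with a small ball about $o$. By Lemma \ref{lem:geom}(i), there is $L_0$ such that $\Omega_{L_0}$ contains $O$ and $\Omega_1^\uparrow$. An odd trace has mean zero over the part of $\Sigma$ in the small ball. So the Poincar\'e inequality gives
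\begin{equation}\label{poincare}
\int_Ov^2d\mu\lesssim\mathcal E_O(v)\qquad(v\text{ odd}).
\end{equation}

Let $u=e^{-\rho b}v$. Since $\Delta s=0$, every Lipschitz function $\eta$ of bounded support in $\overline\Omega$ satisfies
\[
\int_\Sigma\eta u^2|\nabla s|\,dS=-\int_\Omega\langle\nabla(\eta u^2),\nabla s\rangle\,dx .
\]
Take $\eta=(1-d(\cdot,Q))_+\min\{1,(t-M)_+,(k-t)_+\}$ and let $k\to\infty$. Using $|\nabla s|\le2e^{-t}$ and \eqref{hardy} with $Y=\Omega_1$, we get
\begin{equation}\label{tail}
\int_{\Sigma\cap\{t>M+1\}}u^2|\nabla s|\,dS\lesssim e^{-M/2}\Bigl(\int_Tv^2d\mu+\mathcal E_{\Omega_{L_0}}(v)\Bigr).
\end{equation}
The rest of $\Sigma$ is compact. In particular, $\beta(v)$ is finite whenever $\mathcal E_{\Omega_{L_0}}(v)$ is.

\smallskip
\textbf{Step 2: the case $L=\infty$.} We claim that
\begin{equation}\label{strict}
\beta(v)<\mathcal E_\Omega(v)\quad\text{if $v\ne0$ is odd and }\mathcal E_\Omega(v)<\infty .
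\end{equation}
Let $T_j=a_{-j}T$, let $\bar v_j$ be the $\mu$-mean of $v$ on $T_j$, and let $e_j=\mathcal E_{\{s>2j\}}(v)$. The sequence $e_j$ decreases to $0$. The Poincar\'e inequality on $\{\|n\|<e^2,\ -4<t<-2\}$, transported by $a_{-j}$, gives
\[
e^{2\rho j}|\bar v_{j+1}-\bar v_j|^2+\int_{T_j}|v-\bar v_j|^2d\mu\lesssim e_j .
\]
Hence $\bar v_j$ converges to a number $\alpha$, and $\int_{T_j}|v-\alpha|^2d\mu\lesssim e_j$.

To remove this limit, consider $v_0=1-e^{-\rho s}$, which vanishes on $\Sigma$. By scaling and \eqref{sbounds}, both $\mathcal E_{\{2j<s<2j+2\}}(v_0)$ and $\int_{T_j}|1-v_0|^2d\mu$ are $O(e^{-2\rho j})$. Thus $f=v-\alpha v_0$ is odd, has finite energy, and satisfies $\int_{T_j}f^2d\mu\to0$.

We approximate $f$ by odd functions of bounded support. Let $\theta:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[2,\infty)$. Put $\theta_j=\theta(s-2j)$. Transporting \eqref{hardy} by $a_{-j}$, we find
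\[
\int_\Omega|\nabla\theta_j|^2f^2d\mu\lesssim\int_{T_j}f^2d\mu+\mathcal E_{\{s>2j\}}(f)\longrightarrow0 .
\]
So $f_j=\theta_jf$ tends to $f$ in energy, and it has the same trace. Since $f_j$ vanishes for $t\le-j-1$, Hardy's inequality on vertical lines gives
\[
\int_\Omega(t+j+2)^{-2}f_j^2\,d\mu\le4\,\mathcal E_\Omega(f_j).
\]
It follows that $\theta(t/k-1)f_j\to f_j$ in energy as $k\to\infty$. The convergence also holds for $\beta$, by dominated convergence. These approximants have bounded support by \eqref{sbounds}. They are odd because $t$ is $\sigma$-invariant on $\Sigma$.

Let $g$ be one of the approximants. The odd reflection of $e^{-\rho b}g$ belongs to $W^{1,2}(X)$. We apply \eqref{mckean} to it, and then use \eqref{wallid} and Fatou's lemma to get
\begin{equation}\label{fpos}
\mathcal E_\Omega(f)-\beta(f)\ge\rho\int_\Omega(\Delta r-2\rho)f^2d\mu .
\end{equation}
Next, the field $e^{-2\rho b}\nabla v_0=\rho e^{-\rho(b+b')}\nabla(b'-b)$ is divergence free. Consequently
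\[
\int_\Omega\langle\nabla v_0,\nabla g\rangle\,d\mu=-\rho\int_\Sigma g\,|\nabla s|e^{-2\rho b}dS=0,
\]
because $g$ is odd and the measure is $\sigma$-invariant. In the limit, $v_0$ and $f$ are orthogonal in energy. Hence
\[
\mathcal E_\Omega(v)-\beta(v)=\alpha^2\mathcal E_\Omega(v_0)+\mathcal E_\Omega(f)-\beta(f).
\]
By \eqref{fpos}, this is positive unless $\alpha=0$ and $f=0$. This proves \eqref{strict}.

\smallskip
\textbf{Step 3: compactness.} The right sides of (i) and (ii) increase with $L$, so it suffices to find one admissible $L$ for each.

If (i) fails for all $L$ and $\kappa$, there are odd $v_j$ with $\beta(v_j)=1$ and $\mathcal E_{\Omega_j}(v_j)\le1+o(1)$. By \eqref{poincare} and connectedness, they are bounded in $W^{1,2}$ on compact subsets of $\Omega$. Integration along vertical segments extends this to bounded subsets. A subsequence therefore converges weakly on bounded sets to an odd $v\in\mathcal V$ with $\mathcal E_\Omega(v)\le1$. The traces converge in $L^2$ on compact parts of $\Sigma$, so \eqref{tail} gives $\beta(v)=1$. This contradicts \eqref{strict}.

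If (ii) fails for all $L$, the same argument produces an even $v$ with
\[
\mathcal E_\Omega(v)+\epsilon^2\int_\Omega v^2d\mu\le1=\beta(v).
\]
Here the $L^2$ term replaces \eqref{poincare}. The even reflection of $e^{-\rho b}v$ lies in $W^{1,2}(X)$. Using radial cut-offs in \eqref{mckean} and \eqref{wallid}, we get $\mathcal E_\Omega(v)\ge\beta(v)$. Thus $v=0$, which contradicts $\beta(v)=1$.
\end{proof}

For $x=go$ with $g\in NA$, put $Q_x=gQ$. We need many of these half-spaces, far apart from each other.

\begin{lem}\label{lem:packing}
Let $L>C_0+1$. There is $C_L$ such that, for every $R>0$, one can find points $x_i\in X$ with the following properties.
\begin{enumerate}[(i)]
\item The sets $Q_{x_i}$ have mutual distances at least $2L$.
\item The set $D=X\setminus\bigcup_iQ_{x_i}$ contains $B(o,R)$.
\item Every point of $D$ outside some bounded set $Z$ has distance less than $C_L$ from some $x_i$.
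\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $d(w,Q_x)\le M$ and $h\ge h(M)$. Lemma \ref{lem:geom}(i) gives two alternatives.
\begin{enumerate}[(a)]
\item If $b(x)\ge b(w)-h$, then $d(w,x)\le2M+h+C_0$.
\item If $b(x)<b(w)-h$, then the vertical ray from $w$ is within $C_0+1$ of $Q_x$ at level $b(w)-h$, and within $C_0+1$ of $x$ at level $b(x)$.
\end{enumerate}

Let $\omega$ be the vertical ray from $o$. Take a maximal $1$-separated subset of $X$, and let $\mathcal N$ consist of its points at distance greater than $C_0+2$ from $\omega$. For fixed $w$ and $M$, only finitely many $x\in\mathcal N$ satisfy $d(w,Q_x)\le M$. Indeed, for large $h$ alternative (b) would place $x$ within $C_0+2$ of $\omega$, so (a) holds. We delete from $\mathcal N$ the finitely many $x$ with $d(o,Q_x)\le R$.

Say that $x'$ \emph{blocks} $x$ if $\lfloor b(x')\rfloor\le\lfloor b(x)\rfloor$ and $d(Q_x,Q_{x'})<2L$. In that case
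\begin{equation}\label{block}
d(x,Q_{x'})\le M_1:=2C_0+4L+1 .
\end{equation}
To see this, choose $q\in Q_x$ and $q'\in Q_{x'}$ with $d(q,q')<2L$, and follow both vertical rays for time $b(q)-b(x)$. The first ends within $C_0$ of $x$. The second ends within $2L$ of the first, at a level $\ge b(x')-2L-1$. It is therefore within $C_0+2L+1$ of $Q_{x'}$. By \eqref{block}, each point of $\mathcal N$ is blocked by only finitely many points of $\mathcal N$.

Fix $k\in\mathbb N$. For $l=-k,-k+1,\dots$ in turn, select a maximal set of points $x\in\mathcal N$ with $\lfloor b(x)\rfloor=l$, subject to keeping (i) true for all points selected so far. Every point of $\mathcal N$ of level at least $-k$ is then blocked by a selected point, possibly itself. Let $k\to\infty$ along a subsequence on which the selected subsets of $\mathcal N$ converge pointwise. The limit set $\{x_i\}$ satisfies (i) and (ii). Since there are finitely many possible blockers, every point of $\mathcal N$ is blocked by some $x_i$.

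To prove (iii), let $M=M_1+C_0+5$, let $M'$ be as in Lemma \ref{lem:geom}(ii), and let $h=h(M+M')$. Given $w\in D$, consider the $Q_{x_i}$ within $M+M'$ of $w$. If one of them satisfies (a), we are done, with a constant independent of $R$. Otherwise they all come within $C_0+1$ of one point, so there is at most one of them. By Lemma \ref{lem:geom}(ii), some $w'$ with $d(w,w')\le M'$ is then at distance greater than $M$ from every $Q_{x_i}$. Move from $w'$ a distance $C_0+4$ directly away from the geodesic containing $\omega$, and pass to a nearest point $x$ of the separated set. If $w$ lies outside a large bounded set, then $x\in\mathcal N$. But $d(x,Q_{x_i})>M_1$ for all $i$, which contradicts \eqref{block}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $L>\max(C_0+1,2/\epsilon)$ as in Proposition \ref{prop:wall}. For $R\ge1$, take the points $x_i=g_io$ of Lemma \ref{lem:packing}, where $g_i\in NA$. Let $\Lambda$ be the group generated by the symmetries $\sigma_i=\sigma_{x_i}$.

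By the ping-pong lemma, $\Lambda$ is the free product of the groups $\langle\sigma_i\rangle$, and the translates of $D$ are disjoint. The collars $g_i\Omega_L$ are disjoint subsets of $D$. Hence the open $L$-neighbourhood of $\overline D$ lies in $\overline D\cup\bigcup_i\sigma_iD$. It follows that the translates of $\overline D$ form a locally finite tiling of $X$. It also follows that $\gamma\overline D$ meets this neighbourhood only if $\gamma$ is the identity or some $\sigma_i$.

Define $\chi(\sigma_i)=-1$ and $\Gamma=\ker\chi$. This is a free discrete subgroup of $G$. Its nontrivial elements move every point by at least $L$, which gives the bound on the injectivity radius. The set $D$ contains the ray $\omega$, so by Lemma \ref{lem:packing}(iii) there are infinitely many $x_i$. Thus $D$ contains infinitely many disjoint congruent collars, and has infinite volume. This proves (1).

The restriction $b|_{\overline D}$ extends to a $\Lambda$-invariant $1$-Lipschitz function $\tilde b$, because $b\circ\sigma_i=b$ on $g_i\Sigma$. Let $u$ be smooth, with compact support modulo $\Lambda$, and either invariant or $\chi$-equivariant. Put $v=e^{\rho\tilde b}u$. By \eqref{ground},
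\begin{equation}\label{sum}
\int_D\bigl(|\nabla u|^2-\rho^2u^2\bigr)dx=\mathcal E_D(v)-\sum_i\beta_i(v),
\end{equation}
where $\beta_i$ is the boundary term on $g_i\Sigma$. Proposition \ref{prop:wall} applies in each collar, since $g_i$ multiplies all of its terms by the same constant.

For invariant $u$, the right side of \eqref{sum} is therefore at least $-\epsilon^2\int_Du^2dx$. For $\chi$-equivariant $u$, it is at least $\kappa\,\mathcal E_D(v)$. These two classes decompose $L^2(\Gamma\bs X)$, so \eqref{bottom} gives (2).

Now let $u$ be $\chi$-equivariant. Then $v$ has mean zero on every sphere about $x_i$. The weight $e^{-2\rho\tilde b}$ varies by a bounded factor on $B_i=B(x_i,C_L)$. So the Poincar\'e inequality gives
\[
\int_{B_i}u^2dx\lesssim\int_{B_i}|\nabla v|^2e^{-2\rho\tilde b}dx .
\]
The integrand on the right is $\Lambda$-invariant. By the tiling property, the map $(\gamma,i)\mapsto\gamma x_i$ is two-to-one onto an $L$-separated set. Hence each point of $D$ lies in a bounded number of the balls $\gamma B_i$. Summing over $i$, we obtain
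\[
\int_{D\setminus Z}u^2dx\le\sum_i\int_{B_i}u^2dx\lesssim\mathcal E_D(v),
\]
with a constant depending only on $X$ and $L$. Consequently there is $c>0$, \emph{independent of $R$}, such that
\[
\int_D|\nabla u|^2dx\ge\rho^2\int_Du^2dx+c\int_{D\setminus Z}u^2dx .
\]
Thus the spectrum of $H_\chi$ below $\rho^2+c$ consists of isolated eigenvalues.

Finally, choose $m$ distinct points of $I$. For large $R$, Proposition \ref{prop:cavity}, applied to $B(o,R)\subset D$, gives spectrum of $H_\chi$ as close as we like to each of them. This proves (3).
\end{proof}

We now show that the bound on the critical exponent cannot be improved.

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Write the eigenvalue as $\lambda^2+\rho^2$ with $\lambda$ real. Put $k_R(x,w)=e^{-\rho d(x,w)}$ for $d(x,w)\le R$, and $k_R(x,w)=0$ otherwise. Projecting $u$ onto the zeroth spherical harmonic about $x$, and using \eqref{HC} or the estimate for $\varphi_0$, we have for large $R$
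\[
\int_X|u(w)|k_R(x,w)\,dw\gtrsim|u(x)|\int_0^R|\varphi_\lambda(r)|e^{-\rho r}J(r)\,dr\gtrsim R .
\]
We fold this integral onto $\Gamma\bs X$ and apply the Cauchy--Schwarz inequality. This gives
\begin{equation}\label{fold}
R^2\lesssim\sum_{\gamma\in\Gamma}\int_Xk_R(x,w)k_R(\gamma x,w)\,dw .
\end{equation}
Let $d_\gamma=d(x,\gamma x)$ and $r=d(x,w)$. Since $1+r\le(1+d_\gamma)(1+d(\gamma x,w))$,
\[
k_R(\gamma x,w)\lesssim\frac{1+d_\gamma}{1+r}\,\varphi_0\bigl(d(\gamma x,w)\bigr).
\]
The mean of the last factor over the sphere $d(x,w)=r$ is $\varphi_0(r)\varphi_0(d_\gamma)$. So the $\gamma$-term of \eqref{fold} is $\lesssim R(1+d_\gamma)^2e^{-\rho d_\gamma}$. It vanishes if $d_\gamma>2R$. Dividing by $R$ completes the proof.
\end{proof}

For finitely generated groups the gap has a different source.

\begin{lem}\label{lem:tetra}
Let $S\subset\HH^3$ be a regular ideal tetrahedron. Let $\iota$ be a half-turn permuting its vertices in two pairs, and let $S_0\subset S$ be compact. There is $c_1>0$ such that
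\[
\int_S|\nabla u|^2\ge\int_Su^2+c_1\int_{S_0}u^2
\]
for every Lipschitz function $u$ on $S$ of bounded support with $u\circ\iota=-u$.
\end{lem}

\begin{proof}
We may take $S_0$ to be the intersection of $S$ with a ball about its centre. Write $\iota=r_1r_2$, where $r_1,r_2$ are commuting reflections, each exchanging two vertices. Then $u=u_1+u_2$, where $u_1$ is odd under $r_1$, and $u_2$ is even under $r_1$ and odd under $r_2$. The two terms are orthogonal in all three integrals. So we may assume that $u$ is odd under one of these reflections.

Its mirror cuts $S$ in half. In either half, the three faces other than the mirror pass through a common ideal vertex, which we take to be $\xi$. Integrate \eqref{ground} over this half. The boundary term vanishes, since $\nabla b$ is tangent to those three faces and $v=0$ on the mirror. What remains is $\int|\nabla v|^2d\mu$. This controls $\int_{S_0}u^2$, by the Poincar\'e inequality for functions vanishing on the mirror.
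\end{proof}

We recall some facts on punctured-torus groups. These are the discrete faithful representations in $PSL(2,\mathbb C)$ of the free group on two generators for which the commutator is parabolic.

\begin{enumerate}[(F1)]
\item Each such group $F$ has an extension $\widehat F$ of index two, generated by three half-turns which depend continuously on the representation. The product of the half-turns is a parabolic element whose square is the commutator. The induced isometry $\iota$ of $F\bs\HH^3$ realizes the elliptic involution of the punctured torus. See \cite[Ch.~2]{ASWY}.
\item Marked punctured-torus groups are classified up to conjugacy by their two end invariants. These lie in $\overline{\HH^2}$ and are arbitrary, except that they cannot be the same boundary point. The group depends continuously on them \cite[Theorems A and B]{Min}. An irrational boundary point gives a degenerate end. A rational one gives an accidental cusp and a totally geodesic thrice-punctured sphere in the boundary of the convex core.
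\item Let $\phi$ be the monodromy of the figure-eight knot complement. The end invariants of the fibre group are the fixed points $\alpha_\pm$ of $\phi$. Its quotient has a layered triangulation by regular ideal tetrahedra, indexed by $j\in\mathbb Z$, and $\phi$ shifts the index by two. The elliptic involution acts on each tetrahedron by a half-turn as in Lemma \ref{lem:tetra}. See \cite{Gue}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:fg}]
Let $F$ have a rational end invariant on its negative end and $\alpha_+$ on its positive end. Put $M=F\bs\HH^3$. In this proof, a function on $M$ is called odd if $u\circ\iota=-u$.

\smallskip
\textbf{Step 1: the main cusp.} Use upper half-space co-ordinates $(z,y)$ in which the parabolic element of (F1) is $z\mapsto z+1$. By Shimizu's lemma, $\{y>1\}$ projects to an embedded cusp neighbourhood in $M$. For $Y\ge1$, let $M^Y$ be the complement of the image of $\{y>Y\}$. Odd functions satisfy $u(z+1,y)=-u(z,y)$, so they have no zeroth Fourier mode. Therefore
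\begin{equation}\label{cusp}
\int_{M\setminus M^1}|\nabla u|^2\ge\pi^2\int_{M\setminus M^1}u^2 .
\end{equation}

\smallskip
\textbf{Step 2: the degenerate end.} We claim that there is $c\in(0,1)$ with the following property. For every $Y\ge1$, there is a neighbourhood $U_Y$ of the degenerate end of $M^Y$ such that
\begin{equation}\label{end}
\|\nabla u\|^2\ge(1+2c)\|u\|^2
\end{equation}
for all odd Lipschitz functions on $M$ with compact support in $U_Y$.

Change the marking of $F$ by powers of $\phi$, in the direction in which the rational invariant tends to $\alpha_-$. By (F2), the resulting representations converge, up to conjugacy, to the fibre group. So do their parabolic fixed points, and the horoballs $\{y>Y\}$ based at these points.

The ideal vertices of the lifted triangulation in (F3) correspond to conjugates of the commutator. Send them to the corresponding parabolic fixed points of $F$, and straighten the tetrahedra. We obtain ideal tetrahedra $S_j$ mapping into the convex core of $M$, equivariantly for $\iota$. After reversing the numbering if necessary, their shapes tend to the regular one as $j\to+\infty$. For large $j$ they are coherently oriented. The angle around an edge is then a multiple of $2\pi$ close to $2\pi$, hence equal to $2\pi$. Thus the map $\Psi$ to $M$ from the glued union of the $S_j$, $j\ge j_0$, is a local isometry outside finitely many tetrahedra.

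Let $S_j^Y$ be $S_j$ with the horoballs $\{y>Y\}$ at its vertices removed. For fixed $Y$, these sets have bounded diameter. By the convergence of the representations, their images are within bounded distance of a pair of generating loops of bounded length. These pairs are the iterates under $\phi$ of a fixed pair. Since a compact set meets only finitely many free homotopy classes of loops of bounded length, the sets $\Psi(S_j^Y)$ leave every compact set. Hence $\Psi$ is proper. By the Margulis lemma, the injectivity radius on these sets is bounded below, so they exit the degenerate end.

Given a large $j_1$, choose a connected neighbourhood $U_Y$ of this end which misses $\Psi(S_j)$ for $j<j_1$. Then $\Psi$ is a finite covering of positive degree over $U_Y$. It is therefore enough to estimate the pull-back of $u$, which on $S_j$ is supported in $S_j^Y$.

The horoballs determine vectors on the light cone at the vertices of $S_j$. The linear map taking these vectors to their limits induces a projective map from $S_j$ to the regular tetrahedron. It commutes with the half-turn, and it is $(1+o(1))$-bi-Lipschitz on $S_j^Y$. The images of the sets $S_j^1$ lie in one compact set $S_0$, which does not depend on $Y$. Summing Lemma \ref{lem:tetra} over the tetrahedra, we obtain
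\[
\|\nabla u\|^2\ge(1-o(1))\Bigl(\|u\|^2+c_1\int_{M^1}u^2\Bigr),
\]
where $o(1)\to0$ as $j_1\to\infty$ with $Y$ fixed. Choose $\vartheta\in(0,1)$ with $(1-\vartheta)(1+c_1)>1$. Add $1-\vartheta$ times the last inequality to $\vartheta$ times \eqref{cusp}. Since also $1-\vartheta+\vartheta\pi^2>1$, we get \eqref{end} for large $j_1$, with $c$ independent of $Y$.

\smallskip
\textbf{Step 3: closing the other end.} The complement of the convex hull of the limit set consists of the disjoint $\widehat F$-translates of an open half-space $\mathcal H$. Its stabilizer $F_0\subset\widehat F$ normalizes a thrice-punctured sphere group. Hence $F_0$ preserves a Farey tessellation of the plane $\Pi=\partial\mathcal H$.

Erect a regular ideal octahedron on one of the Farey triangles. It is right-angled, and the reflections in its faces generate an $F_0$-invariant tessellation of $\HH^3$. The octahedra in $\overline{\mathcal H}$ with a face on $\Pi$ form a convex set with finitely many $F_0$-orbits. In a right-angled tessellation, the union of the tiles meeting a convex union of tiles is again convex. This is the convexity of cubical neighbourhoods in the dual CAT(0) cube complex \cite[Lemma 13.15]{HW}.

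Fix $R\ge1$. Near a generic point of the domain of discontinuity, choose a ball of radius $R$ in $\mathcal H$ which is disjoint from its $\widehat F$-translates. Enlarge the convex set above finitely many times, and intersect with $\overline{\mathcal H}$. We obtain a convex $F_0$-invariant union $\mathcal C$ of finitely many orbits of octahedra, containing $\Pi$ and the ball. The bounding planes of $\mathcal C$, other than $\Pi$, cannot cross $\Pi$, so they lie in $\mathcal H$.

Let $\mathcal P$ be the union of the convex hull and the translates of $\mathcal C$. It is a locally finite right-angled convex polyhedron with finitely many $\widehat F$-orbits of faces. By Poincar\'e's theorem, it is a fundamental domain for the group $W$ generated by the reflections in its faces. Thus $\Lambda=W\rtimes\widehat F$ is discrete and finitely generated. It has infinite covolume, because $F\bs\mathcal P$ contains the degenerate end.

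Let $\chi$ be the character which is $-1$ on the reflections and on $\widehat F\setminus F$. Selberg's lemma gives a torsion-free normal subgroup $\Gamma\subset G\cap\ker\chi$ of finite index in $\Lambda$. The operator $H_\chi$ is the Dirichlet Laplacian on odd functions on $F\bs\mathcal P\subset M$. We extend such functions by zero to $M$.

\smallskip
\textbf{Step 4: the essential spectrum.} Choose $\eta_0^2+\eta_1^2=1$, where $\eta_1$ is a slowly varying function of $\log y$ supported in the main cusp. For $Y$ large, we can arrange that $\eta_0$ is supported in $M^Y$ and that $|\nabla\eta_0|^2+|\nabla\eta_1|^2\le c$. Then
\[
\|\nabla u\|^2\ge\|\nabla(\eta_0u)\|^2+\|\nabla(\eta_1u)\|^2-c\|u\|^2 .
\]
The function $\eta_1u$ satisfies \eqref{end}, by \eqref{cusp}.

Outside a compact set, $M^Y\cap(F\bs\mathcal P)$ consists of a part of $U_Y$ and finitely many cuspidal regions. The latter come from the accidental cusp and from the vertices of the finitely many octahedra. In suitable co-ordinates, each lies in $\{|\Im z|\le a,\ y>y_0\}$, modulo a possibly trivial group of real translations, and $u$ vanishes on its vertical boundary. The one-dimensional Poincar\'e inequality in $\Im z$ gives $\int|\nabla u|^2\gtrsim y_0^2\int u^2$ there. So $\eta_0u$ also satisfies \eqref{end} when $u$ is supported outside a sufficiently large compact set.

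Hence the essential spectrum of $H_\chi$ lies in $[1+c,\infty)$, with $c$ independent of $R$. For large $R$, Proposition \ref{prop:cavity} gives $m$ distinct eigenvalues of $\Gamma\bs\HH^3$ in $I$.
\end{proof}

In dimension two, thin necks let us confine the essential spectrum to a discrete set.

\begin{proof}[Proof of Theorem \ref{thm:surface}]
Fix a large integer $k_0$. Put $x_k=k$ for $0\le k\le k_0$, and $x_{k+1}=kx_k$ for $k\ge k_0$. Let $P$ be the part of $\{\Re z>0\}\subset\HH^2$ outside the closed half-discs with diameters $[x_k,x_{k+1}]$. This is an ideal polygon of infinite area. Given $R$, it contains a ball of radius $R$ if $k_0$ is large enough.

Let $\Lambda$ be the group generated by the reflections in the sides of $P$, and let $\chi$ be the orientation character. Then $\Gamma=\ker\chi$ is torsion-free, and $H_\chi$ is the Dirichlet Laplacian of $P$. Its spectrum lies in $[1/4,\infty)$, by \eqref{mckean}. Let $\mathcal D$ be the Dirichlet spectrum of the ideal triangle $P_\infty$ with vertices $0,1,\infty$. This set is discrete. We claim that it contains the essential spectrum of $H_\chi$.

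On $P$ we have, for every $k$,
\begin{equation}\label{thin}
0<\frac{\Re z}{|z|}\le\frac{|z|}{x_{k+1}}+\frac{x_k}{|z|}.
\end{equation}
Let $r_k=\sqrt{x_kx_{k+1}}$, and put
\[
P_k=P\cap\{r_{k-1}/2<|z|<2r_k\},\qquad N_k=P\cap\{r_k/4<|z|<4r_k\}.
\]
By \eqref{thin}, the arcs $|z|=\text{const}$ cross $N_k$ with length $O(k^{-1/2})$. Thus, for large $k$,
\begin{equation}\label{neck}
\int_{N_k}u^2\lesssim k^{-1}\int_{N_k}|\nabla u|^2\qquad(u\in W_0^{1,2}(P)).
\end{equation}

The domains $x_k^{-1}P_k$ converge locally to $P_\infty$. Their widths near $0$ and $\infty$ are uniformly small by \eqref{thin}, and near $1$ they lie in a fixed cusp. Consider normalized Dirichlet eigenfunctions of these domains with bounded eigenvalues, extended by zero. They are bounded in $W^{1,2}(\HH^2)$, and the argument for \eqref{neck} shows that no $L^2$-mass escapes to the three vertices. Any subsequential limit is thus a nonzero Dirichlet eigenfunction of $P_\infty$. So if $E\notin\mathcal D$, the distance from $E$ to the Dirichlet spectrum of $P_k$ is bounded below for large $k$.

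Suppose that $u_j$ is a normalized, weakly null Weyl sequence for such an $E$. Take a partition of unity $(\eta_k)$ subordinate to the $P_k$ with $k$ large, consisting of functions of $\log|z|$ with uniformly bounded derivatives. Apply the resolvent bound on $P_k$ to $\eta_ku_j$. By Caccioppoli's inequality, the commutator terms are controlled by the $L^2$-norms of $u_j$ and $(\Delta+E)u_j$ on $N_{k-1}\cup N_k$. With \eqref{neck}, this gives
\[
\sum_{k>k_1}\|\eta_ku_j\|^2\lesssim\|(\Delta+E)u_j\|^2+k_1^{-1}\|\nabla u_j\|^2,
\]
with a constant independent of $k_1$, for $k_1$ large. The set $P\cap\{|z|<2r_{k_1}\}$ is bounded apart from finitely many Dirichlet cusps. Hence $u_j\to0$ in $L^2$ on it. Since $\|\nabla u_j\|$ is bounded, letting $j\to\infty$ and then $k_1\to\infty$ contradicts $\|u_j\|=1$. This proves the claim.

The spectrum of $H_\chi$ is therefore countable, and so it is the closure of the set of eigenvalues. Proposition \ref{prop:cavity}, with $R$ a large multiple of $1/\epsilon$, completes the proof.
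\end{proof}

\section{Concluding remarks}

Products of the manifolds in Theorem \ref{thm:main} are locally symmetric spaces of higher rank and infinite volume with principal joint eigenvalues. So infinite volume does not suffice for general semisimple groups either. We close with three questions which our arguments do not settle.

\begin{enumerate}[(1)]
\item In dimension at least three, our eigenvalues lie near $\rho^2$. Can a quotient of infinite volume have arbitrarily large eigenvalues in these dimensions?
\item By Theorems \ref{thm:main} and \ref{thm:threshold}, the infimum of the critical exponents of groups with a principal eigenvalue is exactly $\rho$. We do not know whether it is attained.
\item Edwards, Fraczyk, Lee and Oh \cite{EFLO} ask whether a Zariski dense discrete subgroup of infinite covolume, in a group without rank one factors, can admit any $L^2$-eigenfunction. Our construction uses a net of symmetry centres, which bounds the injectivity radius from above. For simple groups of higher rank this is excluded by Fraczyk and Gelander \cite{FG}, so an example there would need a different mechanism.
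\end{enumerate}

\end{document}
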